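\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\Om}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Optimal spectral partitions of polygons]{Optimal spectral partitions of polygons with many sides\\ and the polygonal Krahn--Szeg\H o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

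\begin{abstract}
We minimize the sum of the first Dirichlet eigenvalues of $k$ disjoint open sets contained in a polygon of given area with at most $km-2(k-1)$ sides. Both the sets and the polygon are unknown, and no convexity is assumed. For every $k\ge2$ and all large $m$, the minimizers are exactly the trees of $k$ congruent regular $m$-gons glued along sides. In particular, for all large even $n$, the second Dirichlet eigenvalue has a unique minimizer among $n$-gons of given area: two regular $(n/2+1)$-gons with a common side. The proof replaces the unknown sets by the cells of a Strebel differential, and compares each cell with the regular polygon through test fields whose contributions cancel across curved interfaces.
\end{abstract}
\maketitle

\section{Introduction and statement of the result}

The Faber--Krahn inequality says that the disc minimizes the first Dirichlet eigenvalue
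\[
\lambda_1(\Om)=\min_{u\in H^1_0(\Om)\setminus\{0\}}\frac{\int_\Om|\nabla u|^2}{\int_\Om u^2}
\]
among planar sets of given area. The Krahn--Szeg\H o inequality says that two equal discs minimize $\lambda_2$. The second statement follows by applying the first to the nodal domains; see \cite{Henrot}.

The polygonal versions of the Saint-Venant and Faber--Krahn inequalities, conjectured by P\'olya and Szeg\H o \cite{PS}, have just been established. Bogosel, Bucur and Fragal\`a \cite{BBF} treated torsion, building on an idea of Solynin and Zalgaller \cite{SZ}. Wang \cite{Wang} and Li \cite{Li} treated $\lambda_1$, after Cheng, Gui, Hu and Li \cite{CGHL} had done so for convex polygons with many sides. Thus a polygon $P$ with at most $m$ sides satisfies $|P|\lambda_1(P)\ge c_m$, where $c_m$ is the value of this product for the regular $m$-gon.

For polygons the passage from one cell to several is no longer immediate. Interfaces between cells are curved, so the cells are not polygons. Moreover an interface provides each of its two cells with a side at no cost. Curved interfaces are also the obstacle in the honeycomb conjecture of Caffarelli and Lin \cite{CL} for the sum $\sum_i\lambda_1(D_i)$ over partitions. Its version for convex cells follows from the polygonal Faber--Krahn inequality \cite{BFVV,Li}. For arbitrary cells, Zhang \cite{Zhang} has recently proved the variant in which the sum is replaced by the maximum.

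Here we obtain a sharp inequality for the sum, with arbitrary cells, when the container has a prescribed large number of sides. A \emph{polygon} is a Jordan domain bounded by finitely many segments. A \emph{tree of $k$ regular $m$-gons} is a polygon tiled by $k$ congruent regular $m$-gons, exactly $k-1$ pairs of which share a side. It has at most $km-2(k-1)$ sides.

\begin{theorem}\label{t:main}
For every $k\ge2$ there is $m_0(k)$ with the following property. Let $m\ge m_0(k)$, let $P$ be a polygon with at most $km-2(k-1)$ sides, and let $D_1,\dots,D_k$ be disjoint nonempty open subsets of $P$. Then
\[
|P|\sum_{i=1}^k\lambda_1(D_i)\ge k^2c_m .
\]
Equality holds if and only if $P$ is a tree of $k$ regular $m$-gons and the first eigenfunctions of the $D_i$ are those of its tiles.
\end{theorem}

Let $j$ be the first zero of the Bessel function $J_0$.

\begin{corollary}[Polygonal Krahn--Szeg\H o inequality]\label{c:KS}
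For all sufficiently large even $n$, every polygon $P$ with at most $n$ sides satisfies
\[
|P|\lambda_2(P)\ge2c_{n/2+1},
\]
with equality if and only if $P$ consists of two regular $(n/2+1)$-gons with a common side. As $n\to\infty$ through all integers, the infimum of $|P|\lambda_2(P)$ over polygons with at most $n$ sides is
$2\pi j^2\bigl(1+32\zeta(3)n^{-3}+O(n^{-4})\bigr)$.
\end{corollary}

To our knowledge, the minimizer of $\lambda_2$ among $n$-gons had not been identified for any $n\ge4$. For the problem under a convexity constraint, see \cite{HO}. Some lower bound on $n$ is necessary, since the $2\times1$ rectangle gives $4\pi^2<2c_3$.

As in \cite{BBF,SZ,Wang,Li}, the proof cuts the domain into sectors and uses a convexity property in their opening angle. Our sectors, however, are conformal, and their bases may be curved. They come from the partition of $P$ that maximizes the product of the conformal radii, whose cells induce the same harmonic measure on each interface. This makes the first-order effect of a curved base cancel between two neighbours, as in Hales's honeycomb theorem \cite{Hales}. Expanding the eigenvalue of a regular polygon in conformal coordinates goes back at least to \cite{Molinari}. The polygonal Faber--Krahn inequality is not used.

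\bigskip
{\bf Plan of the paper.} Section~\ref{s:outline} states four intermediate theorems and derives Theorem~\ref{t:main} and Corollary~\ref{c:KS} from them. Theorems~\ref{t:partition}, \ref{t:comparison}, \ref{t:structure} and \ref{t:sharp} are proved in Sections~\ref{s:partition}, \ref{s:comparison}, \ref{s:structure} and \ref{s:sharp}, respectively.

\bigskip
{\bf Addendum.} Two limitations should be stated plainly.
\begin{itemize}
\item[(i)] The proof uses compactness and gives no numerical value for $m_0(k)$. It does not identify the minimizer of $\lambda_2$ for odd $n$.
\item[(ii)] We do not prove the Caffarelli--Lin conjecture. That would require estimates of the present kind at $m=6$, uniformly in $k$.
\end{itemize}

\section{Proof outline of Theorem~\ref{t:main}}\label{s:outline}

Fix $k\ge2$. Consider a sequence of integers $m\to\infty$ and, for each of them, a polygon $P$ with $N\le km-2(k-1)$ sides and disjoint open sets $D_i\subset P$ such that
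\begin{equation}\label{e:H}
|P|=k\pi,\qquad \sum_i\lambda_1(D_i)\le k\mu,\qquad\mu:=c_m/\pi .
\end{equation}
We shall prove that, for large $m$, this is one of the configurations in the equality case of Theorem~\ref{t:main}. Since these do give equality, the theorem follows. Limits and the symbol $o(1)$ refer to this sequence, and $m$ is always large. Positive constants $c,C$ depend only on $k$.

On the unit disc $\D$ we write $z=re^{\ii\theta}$ and $d=1-r$, and $\partial,\bar\partial$ are the Wirtinger derivatives. We denote by $dA$ the area measure divided by $\pi$, and by $\ip\cdot\cdot$ and $\|\cdot\|$ the product and norm of $L^2(\D,dA)$. The function $J=J_0(jr)/J_1(j)$ satisfies $\|J\|=1$. Set
\[
\lambda[F]:=\inf_{v\in H^1_0(\D)}\frac{\|\nabla v\|^2}{\|vF\|^2},\qquad
\Phi(F):=\|F\|^2-\frac{\mu}{\lambda[F]} .
\]
If $f:\D\to\Om$ is conformal and $f'=\kappa F$, then $|\Om|=\pi|\kappa|^2\|F\|^2$ and $\lambda_1(\Om)=\lambda[F]/|\kappa|^2$.

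The regular $m$-gon corresponds to $F_*=(1+z^m)^{-2/m}$. With $\gamma_0=2\pi/m$, the sector $S_0=\{|\theta|<\gamma_0/2\}$ is mapped onto a central triangle with vertical base. Put $Z=\|F_*\|^2$ and $\Lambda_*=\lambda[F_*]$, and let $V>0$ be the minimizer with $\|VF_*\|=1$. Then
\begin{equation}\label{e:Z}
\mu=Z\Lambda_*,\qquad\Lambda_*\le j^2,\qquad Z=1+4\zeta(3)m^{-3}+O(m^{-5}).
\end{equation}
The inequality follows by testing with $J$. The expansion follows from the classical formula
$Z=\Gamma(1+\frac1m)^2\Gamma(1-\frac2m)/\bigl(\Gamma(1-\frac1m)^2\Gamma(1+\frac2m)\bigr)$; see \cite[(3.1)]{Li}.

\subsection{The conformal partition}

\begin{theorem}[Conformal partition]\label{t:partition}
There are conformal maps $f_i:\D\to\Om_i\subset P$, $i=1,\dots,k$, with continuous boundary values of bounded variation, for which the following holds. Write $f_i'=\kappa_iF_i$ with $F_i(0)=1$, and set $R_i=|\kappa_i|$, $G_i=F_i-1$.
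\begin{itemize}
\item[(i)] The cells $\Om_i$ are the components of $P\setminus\G$, where $\G$ is a graph with at most $C$ analytic edges. Its vertices in $P$ have degree at least three, and each edge separates two different cells.
\item[(ii)] The preimages of the vertices of $P$ and of $\G$ divide the $k$ copies of $\partial\D$ into arcs $I_e$, with midpoints $\theta_e$ and lengths $\gamma_e$. An arc is either \emph{straight}, that is, mapped into a side of $P$, or \emph{paired} with another arc. If $I_e$ and $I_{e'}$ are paired and belong to the cells $i$ and $l$, then $\gamma_e=\gamma_{e'}$ and
\begin{equation}\label{e:match}
f_i(e^{\ii(\theta_e+t)})=f_l(e^{\ii(\theta_{e'}-t)})\qquad\text{for }|t|\le\gamma_e/2 .
\end{equation}
\item[(iii)] $G_i(0)=G_i'(0)=0$, $\|G_i\|\to0$, $R_i\to1$, and $\max_e\gamma_e^2\le C\sum_i\|G_i\|$.
\item[(iv)] Let $U_i$ and $\psi_i$ be nonnegative first eigenfunctions of $D_i$ and $\Om_i$, with $\int U_i^2=\int\psi_i^2=\pi$. Then $\int(U_i-\psi_i)^2\to0$.
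\end{itemize}
\end{theorem}
\begin{proof}See Section~\ref{s:partition}.\end{proof}

\subsection{Comparison with a reference system}

\begin{definition}\label{d:ref}
A \emph{reference system} consists of numbers $\Lambda\to j^2$ and $\eta\to0$ and, for each cell, functions $F_i^\flat\in L^4(\D)$, $W_i\in H^1_0(\D)$ and $0\le q_i\in L^\infty(\partial\D)$, such that:
\begin{itemize}
\item $F_i^\flat\to1$ in $L^4$, $d|F_i^\flat-1|\to0$ uniformly, $W_i\to J$ in $W^{1,\infty}$, and $\|W_iF_i^\flat\|=1$;
\item there are linear functionals $\ell_i$ with $|\ell_i(\varphi)|\le\eta\|\nabla\varphi\|$ such that, for all $\varphi\in H^1(\D)$,
\begin{equation}\label{e:ref}
\int\nabla W_i\cdot\nabla\varphi\,dA=\Lambda\int|F_i^\flat|^2W_i\varphi\,dA+\ell_i(\varphi)-\int_{\partial\D}q_i\varphi\,d\theta ;
\end{equation}
\item $q_i(\theta_e+t)=q_l(\theta_{e'}-t)$ on paired arcs.
\end{itemize}
The \emph{disc system} is $F_i^\flat=1$, $W_i=J$, $\Lambda=j^2$, $\eta=0$.
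\end{definition}

Set $\lambda^i=\lambda_1(\Om_i)$, $\bar\lambda=\frac1k\sum_i\lambda^i$ and $\Theta^2=\sum_i(\lambda^i-\bar\lambda)^2$.

\begin{theorem}[Passage to the conformal partition]\label{t:comparison}
Given a reference system, put $\delta_i=F_i-F_i^\flat$ and $\varepsilon^2=\sum_i\|d\,\delta_i\|^2$. Then $|R_i-R_1|\le C(\Theta+\varepsilon+\eta)$, and
\begin{equation}\label{e:master}
\sum_iR_i^2\Phi(F_i)+c\,\Theta^2+c\sum_i\int(U_i-\psi_i)^2\le o(1)\varepsilon^2+C\eta^2 .
\end{equation}
\end{theorem}
\begin{proof}See Section~\ref{s:comparison}.\end{proof}

We use this theorem twice. The disc system determines the combinatorics of the partition. Put $\beta_e=\gamma_e/\gamma_0$, and call $I_e$ \emph{short} if $\beta_e<m^{-1/4}$ and \emph{long} otherwise.

\begin{theorem}[Structure of the partition]\label{t:structure}
The graph $\G$ consists of $k-1$ disjoint cross-cuts of $P$. There are exactly $km$ long arcs, and $\beta_e\to1$ uniformly over them. The image of any short arc is a segment of $\partial P$ from an endpoint of a cross-cut to a vertex of $P$, and its two neighbours along $\partial P$ are images of long arcs. The absolute values of the exterior angles of $P$ have sum at most $C$.
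\end{theorem}
\begin{proof}See Section~\ref{s:structure}.\end{proof}

Now merge each short arc with the adjacent straight arc of the same cell, and keep the notation $I_e,\theta_e,\gamma_e,\beta_e$ for the resulting $km$ arcs. A function $h$ on $S_0$ is transplanted to the sector over $I_e$ by
\begin{equation}\label{e:flat}
h^\flat(re^{\ii(\theta_e+\beta_e\vartheta)}):=h(re^{\ii\vartheta}),\qquad|\vartheta|<\gamma_0/2 .
\end{equation}
Let $F_i^\flat$ and $W_i$ be the transplants of $F_*$ and $V$ to the $i$-th disc, and define
\[
S:=\sum_i\|F_i-F_i^\flat\|^2+m^{-4}\sum_e(\beta_e-1)^2+\Theta^2 .
\]

\begin{theorem}[Sharp estimate]\label{t:sharp}
These functions form a reference system with $\Lambda=\Lambda_*$ and $\eta^2\le Cm^{-2}S$. Along any subsequence on which $S>0$,
\[
\sum_iR_i^2\Phi(F_i)\ge c(S-\Theta^2)-o(S).
\]
\end{theorem}
\begin{proof}See Section~\ref{s:sharp}.\end{proof}

\subsection{Conclusion of the proof}

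\begin{proof}[Proof of Theorem~\ref{t:main}]
If $S>0$ along a subsequence, Theorems~\ref{t:comparison} and~\ref{t:sharp} give $cS\le o(S)$, which is absurd. So $S=0$ for large $m$. Then all $\beta_e$ equal $1$, each $F_i$ is a rotation of $F_*$, and all $\lambda^i$ coincide. The cells are therefore congruent regular $m$-gons, and the $k-1$ cross-cuts are common sides. Finally $\Phi(F_i)=\varepsilon=\eta=0$, so \eqref{e:master} gives $U_i=\psi_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:KS}]
Apply Theorem~\ref{t:main}, with $k=2$ and $m=n/2+1$, to the nodal domains of a second eigenfunction. For two regular $m$-gons with a common side, odd reflection of the ground state of one tile gives a sign-changing eigenfunction. Hence $|P|\lambda_2(P)\le2c_m$, and equality holds. The infimum is monotone in $n$, so the expansion follows from \eqref{e:Z} and from $\Lambda_*=j^2+O(m^{-5})$, which is proved in Lemma~\ref{l:model}.
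\end{proof}

\section{Proof of Theorem~\ref{t:partition}}\label{s:partition}

\subsection{Convergence to discs}
By \eqref{e:H}, \eqref{e:Z} and the Faber--Krahn inequality, $|D_i|\to\pi$ and $\lambda_1(D_i)\to j^2$. The Faber--Krahn deficit controls the Fraenkel asymmetry \cite{BDV}, so there are unit discs $B_i$ with $|D_i\triangle B_i|\to0$. Consequently $|B_i\cap B_l|\to0$ for $i\ne l$, and $|P\triangle\bigcup_iB_i|\to0$. When taking limits we translate $B_i$ onto $\D$.

\begin{lemma}\label{l:compact}
Let $w\in H^1_0(P)$ have bounded Dirichlet integrals. Along a subsequence, $w|_{B_i}$ converges weakly in $H^1$ and strongly in $L^2$ to some $w^i\in H^1_0(\D)$, and $\int w^2\to\sum_i\int(w^i)^2$.
\end{lemma}
\begin{proof}
The zero extensions are bounded in $L^4$, so their $L^2$ mass outside the discs and in the overlaps tends to zero. Any weak limit of their translates vanishes almost everywhere outside a finite union of non-overlapping unit discs. Its trace on each circle therefore vanishes. Rellich's theorem gives the rest.
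\end{proof}

The limit of $U_i$ on $B_i$ has mass $\pi$ and energy at most $\pi j^2$. So it equals $J$, and the convergence is strong in $H^1$. We claim that, for every $\rho<1$, the concentric disc $\rho B_i$ eventually lies in $P$. Otherwise the exterior of $P$, which is connected and unbounded, meets every concentric circle of radius in $(\rho,1)$ in an open arc. Along a subsequence, however, $U_i\to J>0$ uniformly on almost every such circle. This is a contradiction.

\subsection{The extremal partition}
Maximize $\prod_i|f_i'(0)|$ among $k$-tuples of univalent maps $f_i:\D\to P$ with disjoint images. A maximizer exists by normality. Since $(1-|z|^2)|f_i'(z)|$ is largest at $z=0$, we have $G_i'(0)=0$. Comparison with the discs $\rho B_i$ gives $\prod_iR_i\ge1-o(1)$, while $\sum_iR_i^2(1+\|G_i\|^2)\le k$. Hence $R_i\to1$ and $\|G_i\|\to0$.

Thus $\Om_i$ contains a disc of radius $1-o(1)$ centred at $f_i(0)$. A unit disc that is covered almost everywhere by non-overlapping unit discs is one of them. After relabelling, the distance from $f_i(0)$ to the centre of $B_i$ therefore tends to zero. Lemma~\ref{l:compact} now gives $\psi_i\to J$ as well, which proves (iv).

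We use Strebel's theorem \cite[Theorem~23.5]{Strebel} in the following form. Fix $2k$ points on the sphere. Among systems of disjoint simply connected domains containing one point each, exactly one maximizes the product of the conformal radii at these points. Its domains are the complementary components of the critical graph of a rational quadratic differential $Q$, whose only poles are double poles at the given points. Each Riemann map pulls $Q$ back to $-dz^2/z^2$.

Map $P$ onto the disc, and apply this to the images of the points $f_i(0)$ and to their reflections in the circle. By uniqueness the extremal system is symmetric, so the circle lies in the critical graph. Any system in the disc can be doubled by reflection, so the $k$ inner domains correspond to the $\Om_i$. The vertices of the graph are the at most $4k-4$ zeros of $Q$, and they have degree at least three. On either side of an edge, $|d\theta|$ is the length element $|Q|^{1/2}$, which gives \eqref{e:match}. The edges remain rectifiable in $P$ by the Schwarz--Christoffel formula.

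It remains to bound $\gamma_e$ and to show that paired arcs belong to different cells. Until then we allow $i=l$ in \eqref{e:match}.

\subsection{Test fields}\label{ss:test}
For $\Xi\in H^1(\D;\mathbb C)\cap C(\overline\D)$, Stokes' formula reads
\begin{equation}\label{e:stokes}
\ip{F_i}{\partial\Xi}=\frac1{2\pi\ii\kappa_i}\int_{\partial\D}\overline\Xi\,df_i .
\end{equation}
Let $S_e$ be the sector over $I_e$. We identify it with $\Sigma=(-\frac12,\frac12)\times(0,\infty)$ through $x=(\theta-\theta_e)/\gamma_e$ and $y=-\gamma_e^{-1}\log r$.

We attach a complex number $\omega_e$ to each arc. If $I_e$ is straight and its image has oriented unit tangent $t_e$, define $\omega_e$ by $t_e=\omega_e\,\ii e^{\ii\theta_e}\kappa_i/R_i$. For each pair of paired arcs, ordered arbitrarily, set $\omega_e=1$ and $\omega_{e'}=-\kappa_ie^{\ii\theta_e}/(\kappa_le^{\ii\theta_{e'}})$. Let $g_e$ be the $L^2$ norm of $G_i$ on $S_e$, increased by that of $G_l$ on $S_{e'}$ if $I_e$ is paired.

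\begin{lemma}\label{l:test}
{\rm(a)} $|\omega_e-1|\le Cg_e/\gamma_e$.

{\rm(b)} Let $\Xi_e$ be supported in $\overline{S_e}$, with boundary values $-\ii\omega_ee^{\ii\theta_e}b_e(x)$, where $b_e$ is real and odd. If $I_e$ is straight, then $\Re\ip{F_i}{\partial\Xi_e}=0$. If $I_e,I_{e'}$ are paired and $b_e=b_{e'}$, then
$R_i^2\ip{F_i}{\partial\Xi_e}+R_l^2\ip{F_l}{\partial\Xi_{e'}}=0$.
\end{lemma}
\begin{proof}
(a) Fix a smooth $\chi(x,y)\ge0$, even in $x$, supported in $\{|x|\le\frac18,\ y\le1\}$, with $\int\chi(x,0)\,dx=1$. Its Dirichlet integral on $S_e$ does not depend on $\gamma_e$. Hence
\begin{equation}\label{e:chi}
\frac{e^{-\ii\theta_e}}{\ii\kappa_i}\int_{I_e}\chi\,df_i=2\pi e^{-\ii\theta_e}\ip{F_i}{\partial\chi}
=\gamma_e\int\chi(x,0)\cos(\gamma_ex)\,dx+O(g_e).
\end{equation}
The main term is at least $\gamma_e/2$. For a straight arc the left side is a positive multiple of the unit number $\omega_e$. For paired arcs, $\int\chi\,df_i=-\int\chi\,df_l$ by \eqref{e:match}. The estimate follows in both cases.

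(b) By \eqref{e:stokes}, $2\pi R_i^2\ip{F_i}{\partial\Xi_e}=\overline{\omega_e\kappa_ie^{\ii\theta_e}}\int b_e\,df_i$. On a straight arc this is purely imaginary. On paired arcs the two integrals are equal, because $b_e$ is odd, and the two prefactors are opposite.
\end{proof}

The profile we use is
\[
B(x,y)=\sum_{n\ge1}\frac{(-1)^{n+1}}{n^2}e^{-2\pi ny}\sin(2\pi nx),\qquad b(x)=B(x,0).
\]
It vanishes for $x=\pm\frac12$, and termwise integration gives
\begin{equation}\label{e:B}
\int_\Sigma B_x^2=\int_\Sigma B_y^2=\frac{\pi\zeta(3)}2,\qquad\int_\Sigma B_xB_y=0,\qquad\int_{-1/2}^{1/2}xb\,dx=\frac{\zeta(3)}{2\pi}.
\end{equation}
Since $b'=2\pi\log(2\cos\pi x)$, the function $b$ is concave and positive on $(0,\frac12)$. For $\Xi=-\ii\nu e^{\ii\theta_e}B$ on $S_e$, with $\nu\in\mathbb C$, we have
\begin{equation}\label{e:gain}
\|\partial\Xi\|^2=\frac{\zeta(3)}4|\nu|^2,\qquad
\ip1{\partial\Xi}=-\frac{\bar\nu\gamma_e}{2\pi}\int_{-1/2}^{1/2}b(x)\sin(\gamma_ex)\,dx .
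\end{equation}
The last integral is at least $c\gamma_e$ for $\gamma_e\le2\pi$.

If $|\omega_e-1|>\frac12$ for an arc or for its partner, Lemma~\ref{l:test}(a) gives $\gamma_e\le Cg_e$. Otherwise take $\nu=\omega_e$ and write $F_i=1+G_i$ in Lemma~\ref{l:test}(b). This gives $\gamma_e^2\le Cg_e$, and (iii) is proved.

In particular $\max_e\gamma_e\to0$, so every cell has straight arcs. Suppose an edge had $\Om_i$ on both sides. Some closed curve would cross it once and otherwise stay in $\Om_i$. The part of $\G$ inside this curve has no free end, so it contains a cycle. The cycle encloses a cell without straight arcs, which is impossible. This completes the proof of (i). \qed

\section{Proof of Theorem~\ref{t:comparison}}\label{s:comparison}

\subsection{Expansion of the eigenvalue}
For $\delta\in L^2(\D;\mathbb C)$ define
\[
\B(\delta):=\|J\delta\|^2+\sup_\varphi\Bigl\{4\int J\varphi\Re\delta\,dA-j^{-2}\|\nabla\varphi\|^2+\|\varphi\|^2\Bigr\},
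\]
where $\varphi$ runs over the real functions in $H^1_0(\D)$ orthogonal to $J$. This is a real quadratic form, and $0\le\B(\delta)\le C\|d\,\delta\|^2$.

\begin{lemma}\label{l:gap}
If $G$ is holomorphic and $G(0)=G'(0)=0$, then $\B(G)\le\frac35\|G\|^2$.
\end{lemma}
\begin{proof}
The function $J\Re G$ has only angular modes of order at least two. On these modes the Dirichlet Laplacian is at least $j_{2,1}^2>4.5j^2$. The supremum is therefore at most $\frac4{3.5}\|J\Re G\|^2=\frac47\|JG\|^2$. The product formula gives $J_0(jr)\le1-r^2$, and $J_1(j)^{-2}<3.8$. Moreover
\[
\|(1-r^2)z^n\|^2=\frac{2\|z^n\|^2}{(n+2)(n+3)}\le\frac{\|z^n\|^2}{10}\qquad(n\ge2).
\]
Hence $\B(G)\le\frac{11}7\cdot0.38\,\|G\|^2\le\frac35\|G\|^2$.
\end{proof}

\begin{lemma}\label{l:expand}
Let $F^\flat,W,\ell$ be the data of one cell of a reference system. Let $F$ be the derivative of a conformal map onto a bounded domain, with $\|F-1\|\to0$. Put $\delta=F-F^\flat$ and $\lambda=\lambda[F]$, and let $v>0$ be the minimizer with $\|vF\|=1$. Then
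\begin{gather}
|\lambda-\Lambda|+\|\nabla(v-W)\|\le C(\|d\,\delta\|+\eta),\label{e:lip}\\
\frac\Lambda\lambda\le1+2\Re\ip\delta{W^2F^\flat}+\B(\delta)-\frac{\ell(W)}\Lambda+o(1)\|d\,\delta\|^2+C\eta(\eta+\|d\,\delta\|).\label{e:second}
\end{gather}
\end{lemma}
\begin{proof}
All integrals are taken with respect to $dA$. Since $d|F-1|\le\|F-1\|$, Hardy's inequality gives
\begin{equation}\label{e:hardy}
\|(F-1)\varphi\|+\|(F^\flat-1)\varphi\|\le o(1)\|\nabla\varphi\|\qquad\text{for }\varphi\in H^1_0(\D).
\end{equation}
Thus $\lambda\to j^2$ and $v\to J$. Write $v=a(W+\varphi)$ with $\int|F^\flat|^2W\varphi=0$. Then $a\to1$ and $\ip\varphi J=o(1)\|\nabla\varphi\|$. Put $\varphi^\perp=\varphi-\ip\varphi JJ$ and $\rho=|F|^2-|F^\flat|^2=\Re\bigl(\overline{(F+F^\flat)}\,\delta\bigr)$. By \eqref{e:hardy} and $|W-J|\le o(1)d$,
\begin{align*}
\mathcal Q&:=\lambda^{-1}\|\nabla\varphi\|^2-\|\varphi F\|^2=j^{-2}\|\nabla\varphi^\perp\|^2-\|\varphi^\perp\|^2+o(1)\|\nabla\varphi\|^2\ge c\|\nabla\varphi\|^2,\\
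\mathcal I&:=\int\rho W\varphi=2\int J\varphi^\perp\Re\delta+o(1)\|d\,\delta\|\,\|\nabla\varphi\| .
\end{align*}
Test the equation of $v$ with $\varphi$ and with $W$, and use \eqref{e:ref}. This gives
\[
\mathcal Q=\mathcal I-\frac{\ell(\varphi)}\lambda,\qquad
\frac{\Lambda+\ell(W)}\lambda=1+\int\rho W^2+\mathcal Q .
\]
The first identity yields $\|\nabla\varphi\|\le C(\|d\,\delta\|+\eta)$. Since $|\int\rho W^2|\le C\|d\,\delta\|$, the second identity and the normalization of $v$ then yield \eqref{e:lip}. To obtain \eqref{e:second}, insert
\[
\int\rho W^2=2\Re\ip\delta{W^2F^\flat}+\|W\delta\|^2,\qquad\mathcal Q=2\mathcal I-\mathcal Q-\frac{2\ell(\varphi)}\lambda
\]
in the second identity, and use $\varphi^\perp$ as a competitor in the definition of $\B$.
\end{proof}

Since $R_i^2=\lambda[F_i]/\lambda^i$, the bound on $|R_i-R_1|$ follows from \eqref{e:lip}.

\subsection{From arbitrary sets to the conformal cells}
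Following \cite{CTV}, put $\widehat U_i=U_i-\sum_{l\ne i}U_l$. On $\Om_i$ write
\[
\widehat U_i=\alpha_i\psi_i+w_i,\qquad\int_{\Om_i}\psi_iw_i=0 .
\]
Let $w$ be equal to $|w_i|$ on each $\Om_i$, and set $\N^2=\int|\nabla w|^2$. On $\Om_i$ we have $|w-\sum_lU_l|\le|\alpha_i|\psi_i$, so $w\in H^1_0(P)$. By Theorem~\ref{t:partition}(iv), $\alpha_i\to1$ and $\int w^2\to0$. On $\Om_i$ we also have $\sum_{l\ne i}U_l=(\widehat U_i)_-\le w$. The normalization of $U_i$ therefore gives
\begin{equation}\label{e:alpha}
|\alpha_i^2-1|\le C\int w^2=o(1)\N .
\end{equation}

If $\N>0$, apply Lemma~\ref{l:compact} to $w/\N$. The local limits of the functions $w_i/\N$ belong to $H^1_0(\D)$, because their moduli do, and they are orthogonal to $J$. The spectral gap of the disc then gives
\begin{equation}\label{e:coercive}
\N^2-\bar\lambda\int w^2\ge c\N^2 .
\end{equation}

Let $h_i$ be the harmonic replacement of $w_i$ in $\Om_i$, and let $H_i=h_i\circ f_i$. Let $h\in H^1_0(P)$ be the harmonic replacement of $w$ in all the cells. Then $|h_i|\le h$ and $\int|\nabla h|^2\le\N^2$. The limits of $h/\N$ in Lemma~\ref{l:compact} are harmonic, hence zero. Thus $\|H_iF_i\|=o(1)\N$. It follows that $H_i/\N\to0$ weakly in $H^1(\D)$, hence in $L^4$, so $\|H_iF_i^\flat\|=o(1)\N$ as well.

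With $v_i=R_i\,\psi_i\circ f_i$, define
\[
T_i=\lambda[F_i]\int v_i|F_i|^2H_i\,dA,\qquad T_i^\flat=\Lambda\int W_i|F_i^\flat|^2H_i\,dA .
\]
The two bounds on $H_i$, together with \eqref{e:lip} and $|W_i|\le Cd$, give
\begin{equation}\label{e:T}
|T_i^\flat|=o(1)\N,\qquad|T_i-T_i^\flat|\le o(1)(\varepsilon+\eta)\N .
\end{equation}
The trace of $H_i$ vanishes on straight arcs. At corresponding points of paired arcs, the two traces add up to $\widehat U_i+\widehat U_l\le0$. Take $\varphi=H_i$ in \eqref{e:ref}. The left side vanishes, since $H_i$ is harmonic, and summation gives
\begin{equation}\label{e:Tsum}
\sum_iT_i^\flat\le C\eta\N .
\end{equation}

Since $w_i-h_i\in H^1_0(\Om_i)$, we have $\int\nabla\psi_i\cdot\nabla w_i=-\lambda^i\int\psi_ih_i=-\pi T_i/R_i$. Computing the total energy and the total mass cell by cell, we obtain
\[
\pi\sum_i\lambda_1(D_i)=\pi\sum_i\alpha_i^2\lambda^i-2\pi\sum_i\frac{\alpha_i}{R_i}T_i+\N^2,\qquad
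k\pi=\pi\sum_i\alpha_i^2+\int w^2 .
\]
By the second identity and \eqref{e:alpha}, $\pi\sum_i\alpha_i^2\lambda^i=k\pi\bar\lambda-(\bar\lambda+o(1))\int w^2$. By \eqref{e:alpha}, \eqref{e:T}, \eqref{e:Tsum} and the bound on $|R_i-R_1|$,
\[
\sum_i\frac{\alpha_i}{R_i}T_i\le C\eta\N+o(1)(\varepsilon+\Theta+\N)\N .
\]
Now \eqref{e:H}, \eqref{e:coercive} and Young's inequality give
\[
\bar\lambda+c\N^2\le\mu+o(1)(\varepsilon^2+\Theta^2)+C\eta^2 .
\]
On the other hand, $\sum_iR_i^2\Phi(F_i)=k-\mu\sum_i1/\lambda^i$ and $\sum_i1/\lambda^i\ge k/\bar\lambda+c\,\Theta^2$. Since also $\int(U_i-\psi_i)^2\le C\N^2$, inequality \eqref{e:master} follows. \qed

\section{Proof of Theorem~\ref{t:structure}}\label{s:structure}

\subsection{A lower bound for the number of long arcs}
Use the disc system. Then $\delta_i=G_i$ and $\ip{G_i}{J^2}=0$. By \eqref{e:Z}, \eqref{e:second} and \eqref{e:master},
\begin{equation}\label{e:disc}
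\sum_iR_i^2\bigl(\|G_i\|^2-\B(G_i)-o(1)\|d\,G_i\|^2\bigr)+c\,\Theta^2\le(Z-1)\sum_iR_i^2 .
\end{equation}
Lemma~\ref{l:gap} gives $\|G_i\|+\Theta\le Cm^{-3/2}$. Theorem~\ref{t:comparison} and $\sum_iR_i^2\|F_i\|^2=k$ give the first of the following bounds, and Theorem~\ref{t:partition}(iii) gives the second:
\begin{equation}\label{e:apriori}
R_i=1+O(m^{-3/2}),\qquad\max_e\gamma_e\le Cm^{-3/4}.
\end{equation}

On the $i$-th disc define $\Xi=-\ii\pi^{-2}\gamma_e^2\omega_ee^{\ii\theta_e}B$ in each $S_e$, and put $Y_i=\partial\Xi$. Then
\[
\|G_i\|^2=\|G_i-Y_i\|^2+2\Re\ip{F_i}{Y_i}-2\Re\ip1{Y_i}-\|Y_i\|^2 .
\]
By Lemma~\ref{l:test}(b), $\sum_iR_i^2\Re\ip{F_i}{Y_i}=0$. By \eqref{e:B} and \eqref{e:gain}, the contribution of $S_e$ to the last two terms is
\[
\frac{\zeta(3)}{4\pi^4}\gamma_e^4\bigl(1-|\omega_e-1|^2\bigr)+O(\gamma_e^6).
\]
By Lemma~\ref{l:test}(a) and \eqref{e:apriori}, $\sum_e\gamma_e^4|\omega_e-1|^2\le Cm^{-9/2}$.

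The orthogonal projection of $Y_i$ onto the closed span of $z^2,z^3,\dots$ is
$G_i^\sharp=\sum_{n\ge3}n\,\widehat\Xi(n)z^{n-1}$,
where $\widehat\Xi(n)$ are the Fourier coefficients of $\Xi$ on $\partial\D$. Therefore
\[
\|d\,G_i^\sharp\|^2\le\sum_{n\ge1}\frac{|\widehat\Xi(n)|^2}n\le C\sum_e\gamma_e\int_{I_e}|\Xi|^2\le C\sum_e\gamma_e^6 .
\]
The middle step is by duality. Indeed $\Xi$ has mean zero on every arc, and if $\varphi_e$ is the mean of $\varphi$ on $I_e$, then
\[
\sum_e\frac1{\gamma_e}\int_{I_e}|\varphi-\varphi_e|^2\le\iint\frac{|\varphi(\theta)-\varphi(\theta')|^2}{|e^{\ii\theta}-e^{\ii\theta'}|^2}\,d\theta\,d\theta'=4\pi^2\sum_n|n|\,|\widehat\varphi(n)|^2 .
\]
Applying Lemma~\ref{l:gap} to $G_i-G_i^\sharp$, we deduce
\[
\B(G_i)+o(1)\|d\,G_i\|^2\le\|G_i-Y_i\|^2+C\sum_e\gamma_e^6 .
\]

Insert these estimates in \eqref{e:disc}, use \eqref{e:Z} and \eqref{e:apriori}, and divide by $4\zeta(3)m^{-4}$. The result is
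\[
\sum_e\beta_e^4\le km+O(m^{-1/2})+Cm^{-2}\sum_e\beta_e^6 .
\]
Let $\Upsilon(\beta)=\beta^4-4\beta+3=(\beta-1)^2(\beta^2+2\beta+3)$, and let $M\le km+C$ be the number of arcs. We have $\sum_e\beta_e=km$, $\beta^6\le C+C\beta^2\Upsilon(\beta)$ and $\beta_e\le Cm^{1/4}$. Hence $\sum_e\Upsilon(\beta_e)\le3(M-km)+o(1)$. Each short arc contributes $3-o(1)$. So there are at most $C$ short arcs, and the number $M'$ of long arcs satisfies
\begin{equation}\label{e:count}
0\le\sum_{e\text{ long}}\Upsilon(\beta_e)\le3(M'-km)+o(1).
\end{equation}

\subsection{An upper bound}
The \emph{spoke} of a long arc is the image under $f_i$ of the radius ending at its midpoint. We claim that $F_i\to1$ uniformly on these radii. Where $d\ge\gamma_e/8$, this follows from $|G_i|\le\|G_i\|/d\le Cm^{-1/4}$. Near the midpoint, $f_i$ continues analytically across $I_e$, by reflection or by \eqref{e:match}. On the disc of radius $\gamma_e/4$ about the midpoint, $F_i$ is then bounded in quadratic mean. It tends to $1$ in quadratic mean on the part inside $\D$, and Vitali's theorem proves the claim.

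Thus the tangent of each spoke turns by a total angle $o(1)$. Spokes of straight arcs meet $\partial P$ orthogonally. The spokes of two paired arcs join smoothly into a path between two centres $f_i(0)$, which we call a \emph{bridge}. Consecutive spokes form an angle $o(1)$ at a centre.

Let $s$ be the number of long straight arcs and $t$ the number of bridges, so that $M'=s+2t$. Every centre is joined to $\partial P$ by many spokes. The spokes therefore divide $P$ into Jordan domains, which we call \emph{faces}. By Euler's formula there are $s+t-k+1$ faces.

Say that a face has type $(a,b)$ if its boundary contains $a$ subarcs of $\partial P$ and $b$ centres. Then $a\le b\le k$. By the theorem of turning tangents,
\begin{equation}\label{e:turn}
(a+b)\pi+\sum(\text{exterior angles of $P$ at its vertices on the face})=2\pi+o(1).
\end{equation}
The graph $\G$ cuts the face into exactly $b$ pieces, each being the image of a sector between consecutive spokes at one of the $b$ centres. Recall that the interior vertices of $\G$ have degree at least three. If $b=1$, it follows that $\G$ misses the face. If $b=2$, it meets the face in a single cross-cut without vertices.

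We claim that \emph{every face has a vertex of $P$ on its boundary.} Otherwise \eqref{e:turn} forces the type $(1,1)$ or $(0,2)$. In the first case two different spokes would belong to the same straight arc. In the second, two different bridges would cross the same edge of $\G$. Both are impossible.

Hence $s+t-k+1\le N$. Moreover the bridges form a forest, since a cycle would enclose a face away from $\partial P$. So $t\le k-1$, and
\[
M'=(s+t-k+1)+t+k-1\le N+2(k-1)\le km .
\]
By \eqref{e:count}, all these inequalities are equalities and $\beta_e\to1$ uniformly over the long arcs. In particular $t=k-1$, and each face has exactly one vertex of $P$. Exterior angles exceed $-\pi$, so \eqref{e:turn} leaves only the types $(1,1)$ and $(1,2)$.

In a face of type $(1,1)$, two long straight arcs of one cell meet at the vertex. In a face of type $(1,2)$, the edge crossed by the bridge ends on $\partial P$. It ends either at the vertex, or at a point joined to the vertex by a segment that is the image of a short arc. This proves the assertions on $\G$ and on the short arcs.

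There are $2(k-1)$ faces of type $(1,2)$. In any other face, the exterior angle has modulus at most $C(\gamma_0+|\omega_e-1|+|\omega_{\tilde e}-1|)$, where $I_e$ and $I_{\tilde e}$ are the two arcs. By Lemma~\ref{l:test}(a) and the Cauchy--Schwarz inequality,
\[
\sum_{e\text{ long}}|\omega_e-1|\le Cm\sum_eg_e\le Cm^{3/2}\sum_i\|G_i\|\le C .
\]
This proves the last assertion. \qed

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

The profile $B$ is optimal only in the limit $m\to\infty$. We now replace it by a profile that is exact for the regular $m$-gon. In this section the arcs are the merged ones, and the coordinates on $S_e$ and $S_0$ are
\[
x=(\theta-\theta_e)/\gamma_e,\qquad y=-\gamma_0^{-1}\log r ,
\]
with $\theta_0=0$. Transplantation preserves these coordinates. For a merged arc, $\omega_e$ is defined from the direction of its long part. We rotate each disc so that $\theta=0$ is the midpoint of an arc.

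\subsection{The exact profile}

\begin{lemma}\label{l:model}
We have $\Lambda_*=j^2+O(m^{-5})$, $\|\nabla(V-J)\|\le Cm^{-5/2}$ and $\|V-J\|_{C^1}\le Cm^{-9/4}$. On $S_0$ there is a continuous function $\Xi^0=-4\ii m^{-2}B_m(x,y)$ with the following properties.
\begin{itemize}
\item[(a)] $(1-ZV^2)F_*-\partial\Xi^0$ depends only on $r$.
\item[(b)] $B_m$ vanishes for $x=\pm\frac12$, and $B_m(\cdot,0)$ is real and odd. On $\partial\D$ we have $|\partial_\theta\Xi^0|\le C|F_*|$.
\item[(c)] $\nabla B_m\to\nabla B$ in $L^2(\Sigma)$, and $\|F_*-1-\partial\Xi^0\|_{L^2(S_0)}=o(m^{-2})$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\LL=-\frac2m\log(1+z^m)$ and $\varrho=e^{-md/2}\bigl(1+(md)^{-1/20}\bigr)$. Since $F_*=e^{\LL}$ and $|\LL|\le-\frac2m\log(1-e^{-md})$, we have
\begin{equation}\label{e:rho}
(1+md)\bigl(|F_*^{\pm1}-1|+\bigl||F_*|^2-1\bigr|+|\LL/z|\bigr)\le\frac{C\varrho}m,\qquad|F_*^{\pm1}-1\mp\LL|\le\frac{C\varrho}{m^2}.
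\end{equation}
Also $\|\varrho\|_{L^p}\le Cm^{-1/p}$ for $1\le p\le8$. Thus $\|d(F_*-1)\|\le Cm^{-5/2}$. Lemma~\ref{l:expand} with the disc system, together with $\Lambda_*\le j^2$, gives the first two estimates. The right side of
\[
-\Delta(V-J)=\Lambda_*|F_*|^2(V-J)+(\Lambda_*|F_*|^2-j^2)J
\]
is then $O(m^{-9/4})$ in $L^4$. Elliptic regularity gives the third estimate.

Define the stress potential $\Xi_*\in W^{1,4}(\D)$ by $\Xi_*(0)=0$ and
\[
\partial\Xi_*=(1-ZV^2)F_*,\qquad\bar\partial\Xi_*=\frac{4Z}{\Lambda_*}\,\frac{(\bar\partial V)^2}{\overline{F_*}} .
\]
These equations are compatible, since both mixed derivatives equal $-2ZVF_*\bar\partial V$. The map $\Xi_*$ commutes with the symmetries of the polygon. Along $\partial\D$,
\begin{equation}\label{e:dXi}
d\Xi_*=\Bigl(1-\frac{ZV_r^2}{\Lambda_*|F_*|^2}\Bigr)F_*\,dz .
\end{equation}
So $\Re\Xi_*$ is constant on the arc of $S_0$. By \eqref{e:stokes} and symmetry, this constant is a positive multiple of $\Re\ip{F_*}{\partial\Xi_*}=Z-Z=0$.

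On the two rays bounding $S_0$, symmetry gives $\Xi_*=\xi(r)e^{\ii\theta}$ with $\xi$ real. Hence $\xi(1)=0$. Set $\Xi^0=\Xi_*-\xi(r)e^{\ii\theta}$. Since $\partial(\xi e^{\ii\theta})=(r\xi)'/(2r)$, we obtain (a). Property (b) follows from symmetry, from \eqref{e:dXi} and from $|F_*|\ge\frac12$.

For (c), let $\Xi_\infty=\xi_\infty(r)e^{\ii\theta}$ be the potential of the disc, so that $\partial\Xi_\infty=1-J^2$ and $\bar\partial\Xi_\infty=e^{2\ii\theta}J_r^2/j^2$. Put $E(r)=m^{-9/4}+m^{-2}\varrho$. Since $J=O(d)$ and $J_r^2/j^2=1+O(d)$, the estimates above give
\[
\partial(\Xi_*-\Xi_\infty)=\LL+O(E),\qquad\bar\partial(\Xi_*-\Xi_\infty)=-e^{2\ii\theta}\overline\LL+O(E).
\]
Now $\partial_r=e^{\ii\theta}\partial+e^{-\ii\theta}\bar\partial$, and $\LL$ is real on the rays. So $(\xi-\xi_\infty)'=O(E)$, and by integration $(\xi-\xi_\infty)/r=O(m^{-9/4})$. Using \eqref{e:rho} once more, on $S_0$ we get
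\[
\partial\Xi^0=\LL/z+O(E)=F_*-1+O(E),\qquad\bar\partial\Xi^0=-\overline{\LL/z}+O(E).
\]
On $S_0$ we have $B=\Im\sum_n(-1)^{n+1}n^{-2}z^{mn}$. The two Wirtinger derivatives of $-4\ii m^{-2}B$ are thus exactly $\LL/z$ and $-\overline{\LL/z}$. Since $\|E\|_{L^2(S_0)}\le Cm^{-11/4}$, (c) follows.
\end{proof}

\subsection{The reference system}
Transplantation preserves the circle means of $\gamma_0$-periodic functions. Hence $\|F_i^\flat\|^2=Z$ and $\|W_iF_i^\flat\|=1$, and $\delta_i=F_i-F_i^\flat$ has mean zero on every circle. Since $V_\theta=0$ on the rays, integration by parts in each sector gives \eqref{e:ref}, with
\[
q_i=-\frac1\pi(V_r)^\flat,\qquad\ell_i(\varphi)=\sum_e(1-\beta_e^2)\int_{S_e}\frac{\partial_\theta W_i\,\partial_\theta\varphi}{r^2}\,dA .
\]
The matching condition holds because $V_r$ is even in $\theta$. By Lemma~\ref{l:model} and periodicity, $\sigma:=\int_{S_0}r^{-2}V_\theta^2\,dA\le Cm^{-6}$. We may thus take $\eta^2\le Cm^{-2}S$. The remaining conditions of Definition~\ref{d:ref} follow from \eqref{e:rho}, Lemma~\ref{l:model} and $\beta_e\to1$.

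From now on $S>0$. In formulas concerning a single cell, $e$ runs over the arcs of that cell. We have
\begin{equation}\label{e:ell}
\ell_i(W_i)=\sigma\sum_e(\beta_e^{-1}-\beta_e)=-2\sigma\sum_e(\beta_e-1)+o(S).
\end{equation}

Next we sharpen Lemma~\ref{l:test}(a). In \eqref{e:chi}, replace $F_i$ by $F_i^\flat$ rather than by $1$. The error is $O(\|\delta_i\|_{L^2(S_e)})$. The main term is a function of $\beta_e$ alone. It equals the real number $\gamma_e\int\chi(x,0)\cos(\gamma_ex)\,dx$ plus the contribution of $F_i^\flat-1$. This contribution is $O(m^{-2})$, together with its derivative in $\beta_e$. It is real for $\beta_e=1$, since the side of the regular polygon is vertical. On a merged arc, the support of $\chi$ lies in the long part. The previous argument therefore gives
\begin{equation}\label{e:omega}
\sum_e|\omega_e-1|^2\le Cm^2\sum_i\|\delta_i\|^2+Cm^{-2}\sum_e(\beta_e-1)^2\le Cm^2S .
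\end{equation}
As $S=O(m^{-3})$, we also see that $\omega_e\to1$ uniformly.

\subsection{The energy of a sector}
On the $i$-th disc define
\[
\Xi_i=\beta_e\omega_ee^{\ii\theta_e}(\Xi^0)^\flat\ \text{ in }S_e,\qquad X_i=\partial\Xi_i-(\partial\Xi^0)^\flat .
\]
By \eqref{e:second}, and since $\|F_i\|^2=Z+2\Re\ip{\delta_i}{F_i^\flat}+\|\delta_i\|^2$,
\[
\Phi(F_i)\ge\|\delta_i\|^2+2\Re\ip{\delta_i}{(1-ZW_i^2)F_i^\flat}-\B(\delta_i)+\frac Z{\Lambda_*}\ell_i(W_i)-o(S).
\]
The function $\delta_i$ is orthogonal to radial functions. By Lemma~\ref{l:model}(a), we may thus replace $(1-ZW_i^2)F_i^\flat$ by $\partial\Xi_i-X_i$. Completing the square gives
\begin{equation}\label{e:identity}
\begin{aligned}
\Phi(F_i)\ge{}&\|\delta_i-X_i\|^2-\B(\delta_i)+2\Re\ip{F_i}{\partial\Xi_i}\\
&+\sum_eK_m(\beta_e,\beta_e\omega_e)+\frac Z{\Lambda_*}\ell_i(W_i)-o(S).
\end{aligned}
\end{equation}
Here $K_m(\beta,\nu)$ is the contribution to $-2\Re\ip{F^\flat}{\partial\Xi}-\|X\|^2$ of a sector of opening $\beta\gamma_0$ on which $\Xi=\nu e^{\ii\theta_e}(\Xi^0)^\flat$.

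For $\beta=1$, the product of $F_*$ and $\partial\Xi^0$ over $S_0$ vanishes, by \eqref{e:stokes} and oddness. Hence
\begin{equation}\label{e:exact}
K_m(1,\nu)=-|\nu-1|^2\int_{S_0}|\partial\Xi^0|^2\,dA .
\end{equation}
For general $\beta$ we have
\[
\partial\Xi=\frac{2\nu}{m^2\gamma_0}e^{\gamma_0(y-\ii\beta x)}\Bigl(\ii\,\partial_yB_m-\frac{\partial_xB_m}\beta\Bigr),\qquad dA=\frac{\beta\gamma_0^2}\pi e^{-2\gamma_0y}\,dx\,dy .
\]
Let $e_m=4\zeta(3)m^{-4}$. By Lemma~\ref{l:model}(c), \eqref{e:B} and the computation in \eqref{e:gain}, the contributions of one sector satisfy
\begin{gather*}
\frac{\ip1{\partial\Xi}}{e_m}\to-\beta^2\bar\nu,\qquad
\frac{\ip{F^\flat-1}{\partial\Xi}}{e_m}\to\frac{\beta+1}2\bar\nu,\\
\frac{\|X\|^2}{e_m}\to\frac\beta2\Bigl(|\nu-1|^2+\Bigl|\frac\nu\beta-1\Bigr|^2\Bigr).
\end{gather*}
The parameters enter only through explicit smooth factors, so these limits hold in $C^2$ near $(\beta,\nu)=(1,1)$. Thus
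\[
\frac{K_m(\beta,\nu)}{e_m}\longrightarrow2\beta^2\Re\nu-\frac12\Bigl(\beta+\frac1\beta\Bigr)|\nu|^2-\beta\qquad\text{in }C^2 .
\]
For $\nu=\beta$ the limit is $\frac32(\beta^3-\beta)$, whose second derivative at $1$ equals $9$. By \eqref{e:exact}, both $K_m$ and its gradient in $\nu$ vanish at $(1,1)$ for every $m$. Taylor's formula gives a number $a_m=O(m^{-4})$, the same for all arcs, such that
\begin{equation}\label{e:convex}
K_m(\beta_e,\beta_e\omega_e)\ge a_m(\beta_e-1)+4e_m(\beta_e-1)^2-Ce_m|\omega_e-1|^2 .
\end{equation}
The formula for $\partial\Xi$ and \eqref{e:omega} also give, for each fixed $r_0<1$,
\begin{equation}\label{e:X}
\|X_i\|^2\le Cm^{-4}\sum_e(\beta_e-1)^2+o(S),\qquad\int_{r<r_0}|X_i|^2\,dA=o(S).
\end{equation}
The second bound holds because $r<r_0$ corresponds to $y>\gamma_0^{-1}\log(1/r_0)\to\infty$.

\begin{lemma}\label{l:low}
$\B(\delta_i)\le\frac35\|\delta_i-X_i\|^2+o(S)$.
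\end{lemma}
\begin{proof}
For $|\theta|\le\pi$ we have $F_i^\flat(re^{\ii\theta})=F_*(re^{\ii\theta'})$, where
$|\theta'-\theta|\le\gamma_0\sum_e|\beta_e-1|\le Cm^{3/2}\sqrt S$.
On compact subsets of $\D$, the derivative $\partial_\theta F_*$ is exponentially small. There $\delta_i=F_i-F_*+o(\sqrt S)$. Hence any subsequence has a further subsequence along which $\delta_i/\sqrt S$ converges locally uniformly to a holomorphic $G\in L^2$ with $G(0)=G'(0)=0$.

Since $\delta_i/\sqrt S$ is bounded in $L^2$, the convergence also holds in the norm $\|d\,\cdot\|$. So $\B(\delta_i)/S\to\B(G)\le\frac35\|G\|^2$. By \eqref{e:X}, $\|G\|^2\le\liminf\|\delta_i-X_i\|^2/S$.
\end{proof}

\subsection{The short arcs}

\begin{lemma}\label{l:short}
$\sum_iR_i^2\Re\ip{F_i}{\partial\Xi_i}=o(S)$.
\end{lemma}
\begin{proof}
By \eqref{e:stokes} and the proof of Lemma~\ref{l:test}(b), only the short arcs contribute, and there are at most $2(k-1)$ of them. Consider one, of length $\epsilon=o(\gamma_0)$, in the cell $\Om_i$. Its image joins an endpoint $f_i(z_0)$ of a cross-cut to a vertex $A$ of $P$. Let $\pi(1+a)$ be the interior angle at $A$, so that $|a|<1$.

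We first describe $F_i$ near $z_0$. A square root of a suitable multiple of $\log(z/z_0)$ maps $\{z\in\D:|\log(z/z_0)|<\gamma_0/2\}$ onto a quarter of the unit disc. Do the same in the neighbouring cell. By \eqref{e:match}, the two charts glue into a conformal map $h(w)$ from the upper half of the unit disc into $P$. It sends the diameter into $\partial P$, and by Theorem~\ref{t:structure} the only vertex in the image of the diameter is $A=h(w_A)$. Here $|w_A|^2=2\epsilon/\gamma_0\to0$.

Let $\Psi$ map $P$ conformally onto the upper half-plane, with $\Psi(h(0))=0$ and with its pole off the image of the diameter. By reflection, $\Psi\circ h$ is univalent on the unit disc, and we normalize its derivative at $0$ to be $1$. By Koebe's theorems, $(\Psi\circ h)'=1+O(|w|)$ near $0$, and all prevertices except $\Psi(A)$ have modulus at least $\frac14$. By Theorem~\ref{t:structure}, the Schwarz--Christoffel exponents of $\Psi^{-1}$ have bounded absolute sum. Therefore, for each fixed $T$,
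\[
h'(w)=\mathrm{const}\cdot(w-w_A)^a(1+o(1))\qquad\text{uniformly for }|w|\le T|w_A| .
\]
Put $\tau=w/w_A$. For points of $\Om_i$ it ranges in a quadrant $\mathbb Q$, and the short arc corresponds to $0<\tau<1$. For $|\tau|\le T$ we have $|dz|=2\epsilon|\tau|(1+o(1))|d\tau|$ and, for some complex number $b_m$,
\[
F_i=b_m(m\epsilon)^{-2/m}\,\frac{(\tau-1)^a}\tau\,(1+o(1)).
\]
On $2\le|\tau|\le T$, on the other hand, $F_i^\flat=(m\epsilon)^{-2/m}(1+o(1))$. With $L=\epsilon(m\epsilon)^{-2/m}$ we obtain
\begin{equation}\label{e:kink}
\|\delta_i\|^2\ge cL^2\int_{\mathbb Q\cap\{2<|\tau|<T\}}\bigl|b_m(\tau-1)^a(1+o(1))-\tau(1+o(1))\bigr|^2,
\end{equation}
where $c$ does not depend on $T$.

Next we bound the contribution of the short arc. By Lemma~\ref{l:model}(b), $|\Xi_i|\le CL$ on it. Its image has length at most $CL|b_m|/(1+a)$. There $\kappa_i\Xi_i$ is parallel to the other side of $P$ issuing from $A$, so taking the real part in \eqref{e:stokes} produces a factor $|\sin\pi a|\le\pi(1+a)$. The contribution is thus at most $CL^2|b_m|$ in absolute value.

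It remains to show that $L^2|b_m|=o(\|\delta_i\|^2)$. Otherwise, along a subsequence, $\|\delta_i\|^2\le C'L^2|b_m|$ and $a\to a_\infty\in[-1,1]$. Taking $T=3$ in \eqref{e:kink} shows that $b_m$ is bounded, so we may assume $b_m\to b_\infty$. Letting $m\to\infty$ and then $T\to\infty$, we find that $b_\infty(\tau-1)^{a_\infty}-\tau$ is square integrable on $\mathbb Q\cap\{|\tau|>2\}$. This is false: the function equals $-1$ if $a_\infty=b_\infty=1$, and it grows linearly otherwise.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{t:sharp}}
Multiply \eqref{e:identity} by $R_i^2$ and sum over the cells. The linear terms in \eqref{e:ell} and \eqref{e:convex} add up to $a_m'\sum_iR_i^2\sum_e(\beta_e-1)$, with $a_m'=O(m^{-4})$. There are exactly $km$ arcs, so the sum of $\beta_e-1$ over all of them is zero. We may therefore replace $R_i^2$ by $R_i^2-R_1^2$, which is $O(\sqrt S)$ by Theorem~\ref{t:comparison}. Since $\sum_e|\beta_e-1|\le Cm^{5/2}\sqrt S$, the linear terms are $O(m^{-3/2}S)$.

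By \eqref{e:omega}, \eqref{e:convex} and Lemmas~\ref{l:low} and~\ref{l:short}, we are left with
\[
\sum_iR_i^2\Phi(F_i)\ge c\sum_i\|\delta_i-X_i\|^2+cm^{-4}\sum_e(\beta_e-1)^2-o(S).
\]
By the first bound in \eqref{e:X}, the right side is at least $c(S-\Theta^2)-o(S)$, with a smaller $c$. \qed

\begin{thebibliography}{99}

\bibitem{BBF} B.~Bogosel, D.~Bucur, I.~Fragal\`a, \emph{Proof of the polygonal Saint-Venant inequality conjectured by P\'olya--Szeg\"o}, arXiv:2611.24573.

\bibitem{BDV} L.~Brasco, G.~De Philippis, B.~Velichkov, \emph{Faber--Krahn inequalities in sharp quantitative form}, Duke Math. J. \textbf{164} (2015), 1777--1831.

\bibitem{BFVV} D.~Bucur, I.~Fragal\`a, B.~Velichkov, G.~Verzini, \emph{On the honeycomb conjecture for a class of minimal convex partitions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7149--7179.

\bibitem{CL} L.~A.~Caffarelli, F.-H.~Lin, \emph{An optimal partition problem for eigenvalues}, J. Sci. Comput. \textbf{31} (2007), 5--18.

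\bibitem{CGHL} Z.~Cheng, C.~Gui, Y.~Hu, Q.~Li, \emph{The P\'olya--Szeg\H o conjecture for convex polygons with many sides}, arXiv:2609.18500.

\bibitem{CTV} M.~Conti, S.~Terracini, G.~Verzini, \emph{On a class of optimal partition problems related to the Fu\v c\'ik spectrum and to the monotonicity formulae}, Calc. Var. Partial Differential Equations \textbf{22} (2005), 45--72.

\bibitem{Hales} T.~C.~Hales, \emph{The honeycomb conjecture}, Discrete Comput. Geom. \textbf{25} (2001), 1--22.

\bibitem{Henrot} A.~Henrot, \emph{Extremum problems for eigenvalues of elliptic operators}, Birkh\"auser, Basel, 2006.

\bibitem{HO} A.~Henrot, E.~Oudet, \emph{Minimizing the second eigenvalue of the Laplace operator with Dirichlet boundary conditions}, Arch. Ration. Mech. Anal. \textbf{169} (2003), 73--87.

\bibitem{Li} Y.~Li, \emph{A proof of the polygonal Faber--Krahn inequality}, arXiv:2611.27968.

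\bibitem{Molinari} L.~Molinari, \emph{On the ground state of regular polygonal billiards}, J. Phys. A \textbf{30} (1997), 6517--6524.

\bibitem{PS} G.~P\'olya, G.~Szeg\H o, \emph{Isoperimetric inequalities in mathematical physics}, Princeton University Press, 1951.

\bibitem{SZ} A.~Yu.~Solynin, V.~A.~Zalgaller, \emph{An isoperimetric inequality for logarithmic capacity of polygons}, Ann. of Math. \textbf{159} (2004), 277--303.

\bibitem{Strebel} K.~Strebel, \emph{Quadratic differentials}, Springer, Berlin, 1984.

\bibitem{Wang} H.~Wang, \emph{The P\'olya--Szeg\H o inequalities for polygons}, arXiv:2611.22305.

\bibitem{Zhang} Y.~Zhang, \emph{The honeycomb conjecture for minimax spectral partitions}, arXiv:2612.25114.

\end{thebibliography}
\end{document}
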